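\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}

\title[Unique Ergodicity in Stochastic Electroconvection]{A Short Proof of Unique Ergodicity in Stochastic Electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abdo, Glatt-Holtz and Ignatova that two-dimensional stochastic electroconvection has exactly one invariant measure if the noise reaches sufficiently many low modes. The hypotheses are unchanged. Well-posedness, the Feller property, and existence and uniqueness of the invariant measure all follow from one inequality for the nonlinearity and one bound in expectation, without tail estimates. For smooth forcing, one further estimate shows that the measure is smooth.
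\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin charged fluid film is set in motion by the electric field of its own charges, which the flow in turn transports. In the model studied in \cite{CEIV,AI}, a surface charge density $q$ generates the field $-Rq$, where $R=\na\La^{-1}$ and $\La=\sqrt{-\Delta}$. The current is $qu-Rq$, and the force on the fluid is $-qRq$. Global regularity for the deterministic model is due to \cite{CEIV}, and its long time dynamics on the torus are described in \cite{AI}.

With unit viscosity, no applied potential, a body force $f$ and additive noise, the equations on $\TT^2$ read
\begin{equation}\label{model}
\begin{cases}
dq+(u\cdot\na q+\La q)\,dt=\tilde g\,dW,\\
du+(u\cdot\na u-\Delta u+\na p)\,dt=(f-qRq)\,dt+g\,dW,\\
\na\cdot u=0.
\end{cases}
\end{equation}
The main theorem of Abdo, Glatt-Holtz and Ignatova \cite[Section 7]{AGI} states that, for $\tilde g\in L^4$ and $g\in H^1$, there is $N=N(f,g,\tilde g)$ such that \eqref{model} has a unique ergodic invariant measure whenever the range of the noise contains the first $N$ modes. We reprove it as Theorem \ref{main}, with an explicit $N$. No result of \cite{AGI} or \cite{AI} is assumed, including the existence of solutions.

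The proof in \cite{AGI} uses asymptotic coupling \cite{EMS,H,HMS} in the form given in \cite{GMR}. A second solution $Y$ is pushed towards a given solution $X=(q,u)$ by a feedback of strength $\kappa$ on the low modes. In the norm of $H^{-1/2}\times L^2$ this gives a bound of the form
\begin{equation}\label{idea}
\|X_t-Y_t\|^2\le\|X_0-Y_0\|^2\exp\Big(-\kappa t+C\int_0^tK(X_s)\,ds\Big),
\end{equation}
where $K$ involves $\|q\|_{L^4}^4$ and $\|\Delta u\|_{L^2}^2$. The growth of the integral is then estimated for arbitrary initial data. This takes an exponential martingale inequality for the velocity and, for the charge, a twelfth moment bound, the Burkholder--Davis--Gundy inequality and a sum over unit time intervals.

We keep the feedback and dispense with these estimates. To compare two ergodic measures $\mu$ and $\nu$, a single pair of initial data suffices. Since the exponent in \eqref{idea} involves only $X$, we start $X$ at a $\mu$-typical point, and Birkhoff's theorem gives the exact growth rate $\int K\,d\mu$. Thus only the mean of $K$ has to be bounded. The coupling succeeds almost surely, and no abstract coupling criterion is needed.

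The same bound on the mean of $K$ constructs the solutions. In \cite{AGI}, a family of maximal moment estimates yields a weak limit of viscous approximations, whose drift is then identified by the Minty--Browder method. We show that the approximations converge strongly, which removes both steps and produces $Y$ as well. The commutator estimate that \cite{AGI} takes from \cite{AI} is replaced by a symmetrization and the Cauchy--Schwarz inequality.

Several ingredients are borrowed. The inequality in Proposition \ref{onesided}, the cancellation behind it, the viscous approximation and the energy balances are those of \cite{AGI}. Brze\'zniak, Ferrario and Zanella \cite[Theorem 5.1]{BFZ} apply Birkhoff's theorem to a Gronwall exponent, without feedback, to prove uniqueness for a strongly damped Schr\"odinger equation; see also \cite{CDS} for determining functionals. The comparison of time averages follows \cite{EMS,HMS,GMR}, and Kulik and Scheutzow \cite{KS} observed that the feedback need not be switched off. The exponential weight in Section \ref{sec:sol} is used in \cite{MS,AGI}, and the symmetrization goes back to work on the quasi-geostrophic equation \cite{R}.

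Section \ref{sec:not} fixes notation. Solutions are constructed in Section \ref{sec:sol} and invariant measures in Section \ref{sec:inv}, and the main theorem is proved in Section \ref{sec:uniq}. Section \ref{sec:reg}, which that proof does not use, recovers the smoothness result of \cite[Section 6]{AGI} without induction on the order of regularity.

\section{Functional Spaces and Notation}\label{sec:not}

We give $\TT^2=(\mathbb R/2\pi\mathbb Z)^2$ its normalized Lebesgue measure and write $(\cdot,\cdot)$ for the $L^2$ product. Charges and velocities have mean zero, so their Fourier coefficients $q_k,u_k$ are indexed by $k\in\mathbb Z^2\setminus\{0\}$. A dot marks a space of mean-zero functions, and $H$ and $V$ are the spaces of mean-zero divergence-free fields in $L^2$ and $H^1$. We set
\[
\HH=\dot H^{-1/2}\times H,\qquad \EE=\dot L^2\times V,\qquad \VV=\dot L^4\times V.
\]
For $X=(q,u)$ and $Y=(Q,U)$, let
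\[
\langle X,Y\rangle=(\La^{-1}q,Q)+(u,U),\qquad \|X\|_\HH^2=\langle X,X\rangle,\qquad \|X\|_\EE^2=\|q\|_{L^2}^2+\|\na u\|_{L^2}^2 .
\]
The dual of $\EE$ for this pairing is $\EE'=\dot H^{-1}\times V'$. We freely use the boundedness of $R$ on $L^2$ and $L^4$, the embedding $H^{1/2}\subset L^4$, and Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|_{L^2}\|\na u\|_{L^2}$.

Let $W=(W^\alpha)_{\alpha\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Throughout we assume that $f\in H$, $g_\alpha\in V$, $\tilde g_\alpha\in\dot L^4$, and
\begin{equation}\label{hyp}
\|\na g\|_{L^2}^2=\sum_\alpha\|\na g_\alpha\|_{L^2}^2<\infty,\qquad
\|\tilde g\|_{L^4}=\Big\|\Big(\sum_\alpha\tilde g_\alpha^2\Big)^{1/2}\Big\|_{L^4}<\infty .
\end{equation}
The norm $\|\tilde g\|_{L^2}$ is defined likewise. The operator $\sigma h=\sum_\alpha h_\alpha(\tilde g_\alpha,g_\alpha)$ is Hilbert--Schmidt from $\ell^2$ to $\HH$, and $\operatorname{range}(\tilde g,g)$ means its range. With $\mathcal P$ the Leray projector, \eqref{model} becomes $dX+(AX+B(X))\,dt=F\,dt+\sigma\,dW$, where
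\[
AX=(\La q,-\Delta u),\qquad B(X)=\big(\na\cdot(uq),\,\mathcal P(\na\cdot(u\otimes u)+qRq)\big),\qquad F=(0,f).
\]
We have $\langle AX,X\rangle=\|X\|_\EE^2$ and, by H\"older's inequality,
\begin{equation}\label{lip}
\|B(X)-B(Y)\|_{\EE'}\le C(\|X\|_{L^4}+\|Y\|_{L^4})\|X-Y\|_{L^4}.
\end{equation}

Let $\Pi_\kappa$ be the projection onto the frequencies $|k|\le\kappa$. Comparing Fourier coefficients gives
\begin{equation}\label{gap}
\|X\|_\EE^2+\kappa\|\Pi_\kappa X\|_\HH^2\ge\kappa\|X\|_\HH^2 .
\end{equation}
As in \cite{AGI}, $P_N$ projects onto the first $N$ elements of an orthogonal eigenbasis of $-\Delta$ in $\HH$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Thus $\Pi_\kappa\HH\subset P_N\HH$ if $\kappa^2<\lambda_{N+1}$.

We need the following Poincar\'e inequality (see \cite{CGV}): there is $c>0$ such that
\begin{equation}\label{poincare}
(\La q,q^3)\ge c\|q\|_{L^4}^4
\end{equation}
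for smooth mean-zero $q$. To prove it, recall from \cite{CC} that $\La q(z)=\mathrm{p.v.}\int\mathcal K(z-z')(q(z)-q(z'))\,dz'$, where $\mathcal K(z)$ is a positive multiple of $\sum_{n\in\mathbb Z^2}|z+2\pi n|^{-3}$. In particular $c=\inf\mathcal K>0$. Symmetrizing in $z,z'$ gives a nonnegative integrand, so
\[
(\La q,q^3)\ge\frac c2\iint(q(z)-q(z'))(q(z)^3-q(z')^3)\,dz\,dz'=c\|q\|_{L^4}^4 ,
\]
where the cross terms vanish because $\int q=0$.

Finally, fix $C_R$ with $2\|qRq\|_{L^2}^2\le C_R\|q\|_{L^4}^4$, put $a=(C_R+1)/(2c)$, and define
\begin{align*}
L(X)&=\|q\|_{L^2}^2+a\|q\|_{L^4}^4+\|\na u\|_{L^2}^2,\\
K(X)&=\|\La^{1/2}q\|_{L^2}^2+\|q\|_{L^4}^4+\|\Delta u\|_{L^2}^2,\\
M&=\|\tilde g\|_{L^2}^2+\tfrac{9a}{2c}\|\tilde g\|_{L^4}^4+\|\na g\|_{L^2}^2+2\|f\|_{L^2}^2 .
\end{align*}
The functions $L,K:\HH\to[0,\infty]$ are lower semicontinuous, and $\VV=\{L<\infty\}$. The symbol $\NN$ denotes a continuous local martingale starting at zero. Like the constant $C$, it may change from line to line.

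\section{Construction and Stability of Solutions}\label{sec:sol}

Because the noise is additive, solutions can be defined path by path. For $x\in\VV$ and $w\in C([0,\infty);\EE')$, a \emph{solution with data $(x,w)$} is a path $X\in C([0,\infty);\HH)$ such that $X_0=x$, $\int_0^TK(X_t)\,dt<\infty$ for all $T$, and
\begin{equation}\label{path}
X_t+\int_0^t(AX_s+B(X_s)-F)\,ds=x+w_t,\qquad t\ge0.
\end{equation}
By \eqref{lip} and Ladyzhenskaya's inequality, the integrand belongs to $L^2(0,T;\EE')$. The solutions of \cite[Section 3]{AGI} have this regularity, so the uniqueness below shows that they coincide with ours.

\begin{thm}\label{wp}
There is a universal constant $C_0$ such that the following hold for all $x,y\in\VV$ and $\kappa\ge0$.

\textup{(i)} For each $w$ there is at most one solution with data $(x,w)$.

\textup{(ii)} There is an adapted process $X^x$ which is almost surely a solution with data $(x,\sigma W)$, and
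\begin{equation}\label{mean}
\E L(X^x_t)+\E\int_0^tK(X^x_s)\,ds\le L(x)+Mt .
\end{equation}

\textup{(iii)} There is an adapted process $Y$ which is almost surely a solution with data
$\big(y,\ \sigma W+\kappa\int_0^\cdot\Pi_\kappa(X^x_s-Y_s)\,ds\big)$, and
\begin{equation}\label{stab}
\|X^x_t-Y_t\|_\HH^2\le\|x-y\|_\HH^2\exp\Big(-\kappa t+C_0\int_0^tK(X^x_s)\,ds\Big).
\end{equation}
\end{thm}

The proof rests on two propositions. They contain all the estimates of the nonlinearity needed for the main theorem.

\begin{prop}\label{onesided}
There is a universal constant $C_0$ such that, for $X,Y\in\VV$ with $K(X)<\infty$,
\begin{equation}\label{mono}
2|\langle B(X)-B(Y),X-Y\rangle|\le\|X-Y\|_\EE^2+C_0K(X)\|X-Y\|_\HH^2 .
\end{equation}
\end{prop}

\noindent\textbf{Proof:} Write $X=(q,u)$, $Y=(Q,U)$ and $\omega=X-Y=(\xi,v)$. Then
\[
uq-UQ=u\xi+vQ,\qquad qRq-QRQ=\xi Rq+QR\xi .
\]
The contributions $-(vQ,R\xi)$ and $(QR\xi,v)$ cancel, and $(U\cdot\na v,v)=0$. Hence
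\begin{equation}\label{three}
\langle B(X)-B(Y),\omega\rangle=-(\xi R\xi,u)-(v\cdot\na v,u)+(\xi Rq,v).
\end{equation}
Put $\hat k=k/|k|$. The identity $|k|(\hat j+\hat k)=j+k+(|k|-|j|)\hat j$ gives
\begin{equation}\label{symbol}
|\hat j+\hat k|\le2\min\Big(1,\frac{|j+k|}{|k|}\Big)\le2\,\frac{|j+k|^{1/2}}{|k|^{1/2}} .
\end{equation}
Symmetrizing in $j,k$, and applying the Cauchy--Schwarz inequality for each fixed $l$, we obtain
\[
|(\xi R\xi,u)|=\frac12\Big|\sum_{j+k+l=0}(\hat j+\hat k)\cdot u_l\,\xi_j\xi_k\Big|
\le\Big(\sum_l|l|^{1/2}|u_l|\Big)\|\xi\|_{L^2}\|\La^{-1/2}\xi\|_{L^2}.
\]
Since $\sum_l|l|^{-3}<\infty$, we also have
\begin{equation}\label{wiener}
\|u\|_{L^\infty}\le\sum_l|l|^{1/2}|u_l|\le C\|\Delta u\|_{L^2}.
\end{equation}
The first two terms in \eqref{three} are therefore bounded by $C\|\Delta u\|_{L^2}\|\omega\|_\HH\|\omega\|_\EE$. The third is bounded by
\[
\|\xi\|_{L^2}\|Rq\|_{L^4}\|v\|_{L^4}\le C\|q\|_{L^4}\|\omega\|_\HH^{1/2}\|\omega\|_\EE^{3/2}.
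\]
Young's inequality gives \eqref{mono}. \qed

\medskip
For $\ep\in(0,1]$, let $J_\ep=e^{\ep\Delta}$ and $A_\ep X=(\La q-\ep\Delta q,-\Delta u)$. Since $J_\ep$ is convolution with a probability density, it increases neither $L$ nor the norms appearing in $M$.

\begin{prop}\label{viscous}
Let $y\in\VV$ and $\kappa\ge0$. Let $Z$ be a continuous adapted process in $\HH$ with $\E\int_0^TL(Z_t)\,dt<\infty$ for all $T$. Then
\begin{equation}\label{approx}
dY^\ep+(A_\ep Y^\ep+B(Y^\ep))\,dt=\big(J_\ep F+\kappa\Pi_\kappa(Z-Y^\ep)\big)dt+J_\ep\sigma\,dW,\qquad Y^\ep_0=J_\ep y,
\end{equation}
has a global adapted solution $Y^\ep=(q^\ep,u^\ep)$, continuous in every Sobolev space, and
\begin{equation}\label{lyap}
\E L(Y^\ep_t)+\E\int_0^t\big(K(Y^\ep)+\ep\|\na q^\ep\|_{L^2}^2\big)ds\le e^{\gamma t}\Big(L(y)+Mt+\gamma\,\E\int_0^tL(Z)\,ds\Big).
\end{equation}
Here $\gamma\ge0$ depends only on $\kappa$, and $\gamma=0$ if $\kappa=0$.
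\end{prop}

\noindent\textbf{Proof:} We drop the superscript $\ep$. Equation \eqref{approx} is a semilinear parabolic equation with mild form
\[
Y_t=\zeta_t-\int_0^te^{-(t-s)A_\ep}\big(B(Y_s)+\kappa\Pi_\kappa Y_s\big)ds ,
\]
where $\zeta$ collects the terms independent of $Y$. The process $\zeta$ is adapted and continuous in every Sobolev space. The semigroup is bounded on $L^4$ and maps $H^r$ to $H^{r+7/4}$ with norm at most $C(\ep)t^{-7/8}$. By \eqref{lip}, Picard iteration in $C([0,T];L^4)$ gives an adapted solution, which continues as long as its $L^4$ norm stays bounded. By the Sobolev product rules, $B$ is continuous from $L^4$ to $H^{-1}$, from $H^{3/4}$ to $H^{-1/2}$, and from $H^r$ to $H^{r-1}$ for $r>1$. The mild form then shows successively that $Y$ is continuous in $H^{3/4},H^{5/4},H^2$, and so on.

We may therefore apply It\^o's formula. The transport terms drop out, because
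\[
(u\cdot\na q,q)=(u\cdot\na q,q^3)=(u\cdot\na u,\Delta u)=0
\]
on $\TT^2$. If $\kappa=0$, we find from \eqref{poincare}, the inequality $(\Delta q,q^3)\le0$ and Young's inequality that
\begin{align*}
d\|q\|_{L^2}^2&\le\big(-2\|\La^{1/2}q\|_{L^2}^2-2\ep\|\na q\|_{L^2}^2+\|\tilde g\|_{L^2}^2\big)dt+d\NN,\\
d\|q\|_{L^4}^4&\le\big(-4c\|q\|_{L^4}^4+6\|q\|_{L^4}^2\|\tilde g\|_{L^4}^2\big)dt+d\NN\\
&\le\big(-2c\|q\|_{L^4}^4+\tfrac9{2c}\|\tilde g\|_{L^4}^4\big)dt+d\NN,\\
d\|\na u\|_{L^2}^2&\le\big(-2\|\Delta u\|_{L^2}^2+2(qRq-J_\ep f,\Delta u)+\|\na g\|_{L^2}^2\big)dt+d\NN\\
&\le\big(-\|\Delta u\|_{L^2}^2+C_R\|q\|_{L^4}^4+2\|f\|_{L^2}^2+\|\na g\|_{L^2}^2\big)dt+d\NN .
\end{align*}
If $\kappa>0$, the feedback $(\phi,\psi)=\kappa\Pi_\kappa(Z-Y)$ adds to the drift of $L(Y)$ the term
\[
2(q,\phi)+4a(q^3,\phi)+2(\na u,\na\psi)\le\gamma\,(L(Y)+L(Z)),
\]
where we used Young's inequality and the boundedness of $\Pi_\kappa$ on $L^2$, $L^4$ and $H^1$. In both cases, since $2ca=C_R+1$,
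\[
dL(Y)+\big(K(Y)+\ep\|\na q\|_{L^2}^2\big)dt\le\big(M+\gamma L(Y)+\gamma L(Z)\big)dt+d\NN .
\]
Let $\tau_n$ be the first time at which $L(Y)\ge n$. Multiplying by $e^{-\gamma t}$, stopping at $\tau_n$ and taking expectations gives \eqref{lyap} with $t\wedge\tau_n$ in place of $t$ on the left. In particular $\PP(\tau_n\le t)=O(1/n)$. Since $L$ controls the $L^4$ norm, the solution is global, and Fatou's lemma gives \eqref{lyap}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{wp}:}

\textbf{Step 1. Stability.} Let $X$ and $Y$ be solutions with data $(x,w)$ and $(y,w+\kappa\int_0^\cdot\Pi_\kappa(X-Y)\,ds)$. Their difference $\omega=X-Y$ lies in $L^2(0,T;\EE)$ and satisfies
\[
\partial_t\omega+A\omega+\kappa\Pi_\kappa\omega=B(Y)-B(X)\quad\text{in }L^2(0,T;\EE').
\]
For such functions $\frac d{dt}\|\omega\|_\HH^2=2\langle\partial_t\omega,\omega\rangle$ (see \cite[Chapter III, Lemma 1.2]{T}). By \eqref{mono} and \eqref{gap},
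\[
\frac d{dt}\|\omega\|_\HH^2\le-\|\omega\|_\EE^2-2\kappa\|\Pi_\kappa\omega\|_\HH^2+C_0K(X)\|\omega\|_\HH^2\le(C_0K(X)-\kappa)\|\omega\|_\HH^2 .
\]
Gronwall's lemma gives the bound \eqref{stab}. The case $\kappa=0$, $x=y$ is (i).

\textbf{Step 2. Existence.} Fix $y,\kappa,Z$ as in Proposition \ref{viscous} and $T>0$. Put
\[
\omega=Y^\ep-Y^\delta,\qquad\rho=(\ep\Delta q^\ep-\delta\Delta q^\delta,0)+(J_\ep-J_\delta)F .
\]
The feedback contributes $-2\kappa\|\Pi_\kappa\omega\|_\HH^2\le0$ to the drift of $\|\omega\|_\HH^2$. Hence It\^o's formula and \eqref{mono} give
\[
d\|\omega\|_\HH^2+\tfrac12\|\omega\|_\EE^2\,dt\le\big(C_0K(Y^\ep)\|\omega\|_\HH^2+2\|\rho\|_{\EE'}^2+\|(J_\ep-J_\delta)\sigma\|_{HS}^2\big)dt+d\NN .
\]
Set
\[
r_t=C_0\int_0^tK(Y^\ep_s)\,ds,\qquad\Theta_t=e^{-r_t}\|\omega_t\|_\HH^2+\frac12\int_0^te^{-r_s}\|\omega_s\|_\EE^2\,ds .
\]
By localization and Fatou's lemma, every stopping time $\tau\le T$ satisfies
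\[
\E\Theta_\tau\le\eta:=\|(J_\ep-J_\delta)y\|_\HH^2+2\,\E\int_0^T\|\rho\|_{\EE'}^2\,dt+T\|(J_\ep-J_\delta)\sigma\|_{HS}^2 .
\]
Stopping when $\Theta$ reaches $b>0$, we get $\PP(\sup_{t\le T}\Theta_t\ge b)\le\eta/b$. By \eqref{lyap}, $\E\int_0^T\|\ep\Delta q^\ep\|_{\dot H^{-1}}^2dt=O(\ep)$, so $\eta\to0$ as $\ep,\delta\to0$. Again by \eqref{lyap}, $\E r_T$ is bounded uniformly in $\ep$. It follows that $e^{r_T}\sup_{t\le T}\Theta_t\to0$ in probability. Thus $Y^\ep$ is Cauchy in probability in
\[
C([0,T];\HH)\cap L^2(0,T;\EE).
\]

A subsequence converges almost surely in this space, for every $T$, to an adapted process $Y$. The quadratic map $B$ is continuous from $L^2(0,T;L^2)$ to $L^1(0,T;H^{-3})$, so we can pass to the limit in the integrated form of \eqref{approx}. By lower semicontinuity and Fatou's lemma, $Y$ satisfies \eqref{lyap} without the term containing $\ep$. Hence $Y$ is a solution with data $(y,\sigma W+\kappa\int_0^\cdot\Pi_\kappa(Z-Y)\,ds)$.

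The choice $\kappa=0$, $Z=0$, $y=x$ proves (ii). By \eqref{mean} we may then take $Z=X^x$, which together with Step 1 proves (iii). \qed

\section{The Markov Semigroup and Existence of Invariant Measures}\label{sec:inv}

From now on $\VV$ carries the metric of $\HH$. This does not change its Borel sets, because $\dot L^4\times V$ is separable and its closed balls are closed in $\HH$. By \eqref{mean}, $X^x_t\in\VV$ almost surely for each $t$, so we can define
\[
P_t\varphi(x)=\E\varphi(X^x_t)
\]
for bounded Borel functions $\varphi$ on $\VV$. An invariant measure is a probability measure $\mu$ on $\VV$ with $\int P_t\varphi\,d\mu=\int\varphi\,d\mu$ for all such $\varphi$ and all $t\ge0$.

Equation \eqref{path} expresses the data $(x,w)$ as a Borel function of the path $X$, and this function is injective by Theorem \ref{wp}(i). An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Section 15.A]{Ke}. Therefore the solution $S(x,w)$ is a Borel function of the data, defined on a Borel set.

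\begin{thm}\label{exist}
The family $(P_t)$ is a Markov semigroup which preserves $C_b(\VV)$. Its invariant measures form a nonempty, convex, weakly compact set $\mathcal I$, and
\begin{equation}\label{muK}
\int K\,d\mu\le M\qquad\text{for all }\mu\in\mathcal I.
\end{equation}
\end{thm}

The following observation transfers bounds from solutions to invariant measures.

\begin{prop}\label{transfer}
Let $\Psi:\VV\to[0,\infty]$ be Borel, and suppose that $\limsup_{T\to\infty}\frac1T\E\int_0^T\Psi(X^x_t)\,dt\le b$ for every $x\in\VV$. Then $\int\Psi\,d\mu\le b$ for every invariant measure $\mu$.
\end{prop}

\noindent\textbf{Proof:} By invariance,
\[
\int(\Psi\wedge n)\,d\mu=\int\Big(\frac1T\int_0^TP_t(\Psi\wedge n)\,dt\Big)d\mu .
\]
The last integrand is at most $n$, and its upper limit as $T\to\infty$ is at most $b$. By Fatou's lemma the left side is at most $b$. Now let $n\to\infty$. \qed

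\medskip
\noindent\textbf{Proof of Theorem \ref{exist}:} By uniqueness, $X^x_{s+\cdot}=S(X^x_s,\sigma W_{s+\cdot}-\sigma W_s)$ almost surely. The second argument is independent of the past and has the law of $\sigma W$, which gives the Markov property. For $\kappa=0$ we have $Y=X^y$ in \eqref{stab}, so $y\to x$ implies $P_t\varphi(y)\to P_t\varphi(x)$ for $\varphi\in C_b(\VV)$. The bound \eqref{muK} follows from \eqref{mean} and Proposition \ref{transfer}.

The sets $\{K\le n\}$ are compact subsets of $\VV$, since they are closed in $\HH$ and bounded in $H^{1/2}\times H^2$. By Chebyshev's inequality and Prokhorov's theorem, the probability measures with $\int K\,d\mu\le M$ form a relatively compact family. This family contains $\mathcal I$, which is convex, and which is closed because $P_t$ preserves $C_b(\VV)$. By \eqref{mean}, it also contains the Krylov--Bogoliubov averages $\mu_T=\frac1T\int_0^T\operatorname{Law}(X^0_t)\,dt$. Since $|\int(P_t\varphi-\varphi)\,d\mu_T|\le2t\sup|\varphi|/T$, every limit point of $\mu_T$ as $T\to\infty$ is invariant. \qed

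\section{Uniqueness of the Invariant Measure}\label{sec:uniq}

We can now prove the theorem of \cite{AGI}.

\begin{thm}\label{main}
Let $f\in H$, and let $g$ and $\tilde g$ satisfy \eqref{hyp}. Choose $N=N(f,g,\tilde g)$ such that $\lambda_{N+1}^{1/2}>C_0M$. If $P_N\HH\subset\operatorname{range}(\tilde g,g)$, then \eqref{model} has exactly one invariant measure, and this measure is ergodic.
\end{thm}

We use two classical facts. First, an extreme point $\mu$ of $\mathcal I$ is ergodic, and Birkhoff's theorem then gives, for $\Psi\in L^1(\mu)$ and $\mu$-almost every $x$,
\begin{equation}\label{birk}
\lim_{t\to\infty}\frac1t\int_0^t\Psi(X^x_s)\,ds=\int\Psi\,d\mu\qquad\text{almost surely}
\end{equation}
(see \cite[Chapter 3]{DZ}). The second is a standard consequence of Girsanov's theorem (compare \cite[Chapter 7]{LS}).

\begin{prop}\label{girs}
Let $h$ be a continuous adapted process in $\ell^2$ with $\int_0^\infty\|h\|_{\ell^2}^2\,dt<\infty$ almost surely. If a Borel set $G$ of paths contains $\sigma W$ almost surely, then it contains $\sigma W+\int_0^\cdot\sigma h\,ds$ almost surely.
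\end{prop}

\noindent\textbf{Proof:} Let $h^n$ equal $h$ until $\int_0^t\|h\|_{\ell^2}^2\,ds$ reaches $n$, and zero afterwards. Novikov's condition holds on $[0,\infty)$, so $W+\int_0^\cdot h^n\,ds$ is a cylindrical Wiener process under a probability measure equivalent to $\PP$. The claim therefore holds for each $h^n$. Almost surely, $h^n=h$ for all large $n$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} By Theorem \ref{exist} and the Krein--Milman theorem, $\mathcal I$ is nonempty and is the closed convex hull of its extreme points. It suffices to show that $\int\varphi\,d\mu=\int\varphi\,d\nu$ for any two extreme points $\mu,\nu$ and any bounded Lipschitz function $\varphi$ on $\HH$.

Choose $x$ such that \eqref{birk} holds for $\mu$ with $\Psi=\varphi$ and with $\Psi=K$. Choose $y$ such that it holds for $\nu$ with $\Psi=\varphi$. Fix $\kappa$ with $C_0M<\kappa<\lambda_{N+1}^{1/2}$, and let $Y$ be given by Theorem \ref{wp}(iii). By \eqref{muK}, almost surely,
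\[
\lim_{t\to\infty}\frac1t\Big(-\kappa t+C_0\int_0^tK(X^x_s)\,ds\Big)=-\kappa+C_0\int K\,d\mu<0 .
\]
By \eqref{stab}, $\|X^x_t-Y_t\|_\HH$ decays exponentially, almost surely. In particular, the time averages of $\varphi(Y)$ converge to $\int\varphi\,d\mu$.

The space $\Pi_\kappa\HH$ is finite dimensional and lies in the range of $\sigma$, so $\sigma$ has a bounded linear right inverse $\sigma^{-1}$ on it. The process $h=\kappa\sigma^{-1}\Pi_\kappa(X^x-Y)$ decays exponentially, so Proposition \ref{girs} applies to it, and
\[
Y=S\Big(y,\ \sigma W+\int_0^\cdot\sigma h\,ds\Big).
\]
Let $G$ be the Borel set of paths $w$ for which $S(y,w)$ exists and the time averages of $\varphi$ along it converge to $\int\varphi\,d\nu$. By the choice of $y$, $G$ contains $\sigma W$ almost surely. Hence the time averages of $\varphi(Y)$ also converge to $\int\varphi\,d\nu$, and the two integrals are equal. \qed

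\section{Smoothness of Invariant Measures}\label{sec:reg}

No assumption on the range of the noise is made in this section.

\begin{thm}\label{smooth}
Let $s\ge1$. Suppose that $\La^sF\in\HH$ and that $\La^s\sigma$ is Hilbert--Schmidt from $\ell^2$ to $\HH$. Then every invariant measure $\mu$ satisfies
\[
\int\|\La^sx\|_\HH^{2/(2s+1)}\,d\mu(x)\le C(s,f,g,\tilde g).
\]
In particular, if $f,g,\tilde g$ belong to every Sobolev space, then $\mu$ is carried by smooth functions, and $\int\log(1+\|q\|_{H^k}^2+\|u\|_{H^k}^2)\,d\mu\le C(k,f,g,\tilde g)$ for all $k\ge0$.
\end{thm}

We divide an energy inequality by the energy, a device related to \cite{FGT} and used for invariant measures in \cite{GKVZ,AGI}. For $n\ge1$, let $m$ be the bounded Fourier multiplier with symbol $m(k)=\min(|k|,n)^s$. It satisfies
\begin{equation}\label{msub}
m(j+k)\le2^s\max(m(j),m(k)).
\end{equation}

\begin{prop}\label{tame}
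If $K(X)<\infty$, then
\[
|\langle B(X),m^2X\rangle|\le C(s)K(X)^{1/2}\|mX\|_\HH\|mX\|_\EE ,
\]
with $C(s)$ independent of $n$.
\end{prop}

\noindent\textbf{Proof:} We have
\[
\langle B(X),m^2X\rangle=-(m(u\otimes u),\na mu)+(qRq,m^2u)-(uq,Rm^2q).
\]
By \eqref{msub}, Young's convolution inequality and \eqref{wiener}, $\|m(u\otimes u)\|_{L^2}\le C\|\Delta u\|_{L^2}\|mu\|_{L^2}$. This bounds the first term. After symmetrization, the other two add up to $\frac i2\sum_{j+k+l=0}\Gamma\cdot u_l\,q_jq_k$, where
\begin{align*}
\Gamma&=m(l)^2(\hat j+\hat k)-m(j)^2\hat j-m(k)^2\hat k\\
&=(m(l)^2-m(k)^2)(\hat j+\hat k)+(m(k)^2-m(j)^2)\hat j .
\end{align*}
By symmetry it suffices to sum over $|j|\le|k|$. There $|l|\le2|k|$ and $m(l)\le2^sm(k)$, and
\[
0\le1-\frac{m(j)^2}{m(k)^2}\le1-\Big(\frac{|j|}{|k|}\Big)^{2s}\le2s\frac{|l|}{|k|}.
\]
Together with \eqref{symbol} and \eqref{msub}, this gives
\[
|\Gamma|\le Cm(k)^2\frac{|l|^{1/2}}{|k|^{1/2}}\le C\,(m(j)+m(l))\,|l|^{1/2}\,\frac{m(k)}{|k|^{1/2}} .
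\]
As in Proposition \ref{onesided}, the part of the sum containing $m(j)$ is at most
\[
C\|\Delta u\|_{L^2}\|mq\|_{L^2}\|\La^{-1/2}mq\|_{L^2}.
\]
The part containing $m(l)$ is at most $C$ times the integral of the product of the three functions with Fourier coefficients $|q_j|$, $m(l)|l|^{1/2}|u_l|$ and $m(k)|k|^{-1/2}|q_k|$. H\"older's inequality with exponents $4,4,2$ and the embedding $H^{1/2}\subset L^4$ bound it by $C\|\La^{1/2}q\|_{L^2}\|\na mu\|_{L^2}\|\La^{-1/2}mq\|_{L^2}$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{smooth}:} Put $E_n(x)=\|mx\|_\HH^2$ and $D_n(x)=\|mx\|_\EE^2$. Constants below may depend on $s,f,g,\tilde g$, but not on $n$. We apply It\^o's formula to each Fourier mode of $mX^x$ and sum, which is legitimate because $X^x\in L^2(0,T;\EE)$ and its drift lies in $L^2(0,T;\EE')$. By Proposition \ref{tame} and Young's inequality, along $X^x$,
\[
dE_n+D_n\,dt\le C(1+K)(1+E_n)\,dt+d\NN .
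\]
Since the logarithm is concave, It\^o's formula for $\log(1+E_n)$ and \eqref{mean} yield
\[
\E\int_0^T\frac{D_n}{1+E_n}(X^x_t)\,dt\le\log(1+E_n(x))+C\,(T+L(x)+MT).
\]
Proposition \ref{transfer} gives $\int D_n/(1+E_n)\,d\mu\le C$.

Let $\theta=2s/(2s+1)$. Because $m(k)^{1/s}\le|k|$, H\"older's inequality for Fourier series gives $E_n\le D_n^\theta\|x\|_\HH^{2(1-\theta)}$. Where $E_n\ge1$, we divide by $E_n^\theta$ and use Young's inequality and $\|x\|_\HH^2\le K(x)$. We obtain, everywhere on $\VV$,
\[
E_n^{1/(2s+1)}\le1+\frac{2D_n}{1+E_n}+K .
\]
Integrate against $\mu$, use \eqref{muK}, and let $n\to\infty$. The theorem follows by monotone convergence. \qed

\end{document}
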